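\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\wcP}{\widehat{\mathcal P}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bbP}{\mathbf{\bar{P}}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\inner}[1]{\langle{#1}\rangle}
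\newcommand{\ideal}[1]{\langle{#1}]}

\title{Dual Partitions of Poset Weights\\ and a Conjecture of Gluesing-Luerssen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:}
A poset on the coordinates of a product of finite abelian groups partitions the product according to poset weight.
Gluesing-Luerssen conjectured that the Fourier dual of this partition is finer than the weight partition of the dual poset.
It is shown that the conjecture fails for binary codes of length~$40$.
More generally, it holds for all posets over groups with orders in a given set~$S$ if and only if every multiplicative relation among the numbers $h$ and $h-1$, $h\in S$, has exponent sum zero.
With the third dual in place of the first, the conjectured refinement is proved for all posets and all groups.

\section{Introduction}\label{SS-Intro}

Whether a weight function admits a MacWilliams identity is governed by the partition of the ambient space into words of equal weight.
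This point of view goes back to Delsarte's association schemes~\cite{Del73} and was developed by Zinoviev and Ericson~\cite{ZiEr09}, Byrne et al.~\cite{BGO07}, and Gluesing-Luerssen~\cite{GL13}.
Every partition of a finite abelian group has a dual partition on the character group.
The distribution of a dual code over the dual partition determines the distribution of the code over the original one.

For the poset weights of Brualdi et al.~\cite{BGL95} there is a natural candidate for the dual partition.
If~$\cP_{\bP}$ is the weight partition of a poset~$\bP$, the candidate is the weight partition~$\cP_{\bbP}$ of the dual poset.
Kim and Oh~\cite{KiOh05} showed for codes over fields that the two weights are linked by a MacWilliams identity exactly when~$\bP$ is hierarchical, and Pinheiro and Firer~\cite{PiFi12} treated block structures.
Gluesing-Luerssen~\cite{GL13} extended these results to products of arbitrary finite abelian groups by characterizing the equality $\widehat{\cP_{\bP}}=\cP_{\bbP}$.
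She also made two conjectures.
The first says that a poset is hierarchical if~$\cP_{\bP}$ is reflexive, that is, equal to its bidual.
The second, which implies the first, says that $\widehat{\cP_{\bP}}$ is finer than~$\cP_{\bbP}$ for every poset.

Xu, Kan, and Han~\cite{XKH21} proved the first conjecture.
They proved the second one when~$\bP$ is hierarchical, and when all coordinate groups have the same order $q\geq3$.
In~\cite{XKH22} they carried their polynomial method over to weighted posets.
To our knowledge, the second conjecture has remained open for binary codes and for coordinate groups of different orders.

In this paper we will settle the second conjecture.
We begin in Section~\ref{SS-Third} with a version that needs no hypothesis: the third dual of~$\cP_{\bP}$ is always finer than~$\cP_{\bbP}$.
This is still strong enough to imply the first conjecture, and it does so by the argument envisaged in~\cite{GL13}.

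In Section~\ref{SS-Attach} we will see that the third dual cannot be replaced by the first.
We construct a poset on~$40$ points and two hyperplanes of~$\F_2^{40}$ with the same poset weight enumerator whose dual codes are generated by words of dual weights~$7$ and~$9$.

In Section~\ref{SS-Class} we will determine exactly which alphabets support the conjecture.
Given any set~$S$ of group orders, it holds for all posets over groups with orders in~$S$ if and only if
\[
   \prod_{h\in S}h^{a_h}(h-1)^{b_h}=1\ \Longrightarrow\ \sum_{h\in S}(a_h+b_h)=0
\]
for integer exponents, almost all zero.
When this condition fails, the dual weights within one block of~$\widehat{\cP_{\bP}}$ can be arbitrarily far apart.
In particular, the conjecture fails for poset block codes over every finite field as soon as two different block lengths are allowed.

\section{Partitions and Poset Weights}\label{SS-Prep}

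In this section we fix notation, state the conjecture, and translate it into a question about polynomials.

Let~$G$ be a finite abelian group with character group~$\hat{G}$, and write $\inner{\chi,g}=\chi(g)$.
The principal character is denoted by~$\varepsilon$, and~$G$ is identified with the character group of~$\hat{G}$.
The Fourier transform of $f:G\rightarrow\C$ is $f^+(\chi)=\sum_{g\in G}\inner{\chi,g}f(g)$.
It satisfies
\begin{equation}\label{e-Fourier}
   f^{++}(g)=|G|f(-g)\quad\text{and}\quad (f_1*f_2)^+=f_1^+f_2^+,
\end{equation}
where $(f_1*f_2)(g)=\sum_{u\in G}f_1(u)f_2(g-u)$.

For a partition~$\cP$ let $\sim_{\cP}$ be its equivalence relation and $\cL(\cP)$ the space of complex functions that are constant on its blocks.
We write $\cP\leq\cQ$ if~$\cP$ is finer than~$\cQ$, and~$|\cP|$ for the number of blocks.
The \emph{dual} of a partition~$\cP$ of~$G$ is the partition~$\wcP$ of~$\hat{G}$ given by
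\[
   \chi\sim_{\wcP}\chi'\ :\Longleftrightarrow\ f^+(\chi)=f^+(\chi')\text{ for all }f\in\cL(\cP).
\]
Of course, it suffices to test the indicator functions~$\one_P$ of the blocks~$P$.
We denote the second and third dual by $\cP^{(2)}$ and~$\cP^{(3)}$, and call~$\cP$ \emph{reflexive} if $\cP^{(2)}=\cP$.
By \cite[Thm.~3.1]{GL13} one always has $\cP^{(2)}\leq\cP$, and~$\cP$ is reflexive if and only if $|\cP|=|\wcP|$.

Now let~$\bP$ be a poset on $[n]=\{1,\ldots,n\}$ with dual poset~$\bbP$, and let $\cG=G_1\times\ldots\times G_n$ for non-trivial finite abelian groups~$G_i$.
Then $\hat{\cG}=\hat{G}_1\times\ldots\times\hat{G}_n$.
An \emph{ideal} is a downward closed subset and a \emph{filter} an upward closed one; both may be empty.
The ideal generated by a set~$X$ is written~$\ideal{X}$.
Put $\supp(g)=\{i\mid g_i\neq0\}$ and $\supp(\chi)=\{i\mid\chi_i\neq\varepsilon\}$, and let~$D(\chi)$ be the filter generated by $\supp(\chi)$.
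The \emph{poset weight} and the \emph{dual weight} are
\[
   \wt_{\bP}(g)=\big|\ideal{\supp(g)}\big|\quad\text{and}\quad\wt_{\bbP}(\chi)=|D(\chi)|.
\]
Their level sets form partitions~$\cP_{\bP}$ of~$\cG$ and~$\cP_{\bbP}$ of~$\hat{\cG}$, each with $n+1$ blocks.
The poset is \emph{hierarchical} if~$[n]$ splits into numbered levels such that $i<j$ holds in~$\bP$ exactly when~$i$ is on a lower level than~$j$.

\begin{theo}[{\cite[Thms.~6.6 and~6.7]{GL13}}]\label{T-GL}
The equality $\widehat{\cP_{\bP}}=\cP_{\bbP}$ holds if and only if~$\bP$ is hierarchical and groups on the same level have the same order.
\end{theo}

The conjecture, stated after Theorem~6.6 in~\cite{GL13} and as Conjecture~1.2 in~\cite{XKH21}, is that
\begin{equation}\label{e-Conj}
   \widehat{\cP_{\bP}}\leq\cP_{\bbP}
\end{equation}
for all~$\bP$ and~$\cG$.
Following~\cite{XKH21}, we collect the Krawtchouk coefficients of~$\chi$ in the polynomial
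\[
   F_\chi=\sum_{g\in\cG}\inner{\chi,g}\,x^{\wt_{\bP}(g)}.
\]
Two characters lie in the same block of~$\widehat{\cP_{\bP}}$ if and only if their polynomials agree.
The following language is convenient for computing these polynomials.

\begin{defi}\label{D-Labeled}
Let~$S$ be a nonempty set of integers $\geq2$.
An \emph{$S$-labeled poset} is a finite poset~$A$ with labels $h_i\in S\cup\{0\}$, $i\in A$, such that the label~$0$ occurs only at maximal elements.
The number of labels~$0$ is denoted by~$z(A)$.
We set
\[
   c_A(I)=\prod_{i\in I\setminus\max(I)}h_i\prod_{i\in\max(I)}(h_i-1),\qquad F_A=\sum_I c_A(I)\,x^{|I|},
\]
where~$I$ runs over the ideals of~$A$ and $\max(I)$ is the set of maximal elements of~$I$.
\end{defi}

All $c_A(I)$ are nonzero integers.
Thus~$F_A$ has degree~$|A|$ and leading coefficient $\lambda(A):=c_A(A)$.
For a disjoint union we have $F_{A\sqcup B}=F_AF_B$.

The next result is a reformulation of \cite[Thm.~2.1]{XKH21}.

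\begin{prop}\label{P-Fchi}
For $\chi\in\hat{\cG}$ let~$A(\chi)$ arise from~$\bP$ by deleting all elements that lie strictly above some element of $\supp(\chi)$.
Label $i\in A(\chi)$ by~$0$ if $\chi_i\neq\varepsilon$ and by~$|G_i|$ otherwise.
Then
\[
   F_\chi=F_{A(\chi)}\quad\text{and}\quad \wt_{\bbP}(\chi)=n-|A(\chi)|+z(A(\chi)).
\]
\end{prop}
\begin{proof}
Let~$I$ be an ideal of~$\bP$.
We have $\ideal{\supp(g)}=I$ if and only if $\max(I)\subseteq\supp(g)\subseteq I$.
Put $h_i=\sum_{a\in G_i}\inner{\chi_i,a}$, which is~$|G_i|$ if $\chi_i=\varepsilon$ and~$0$ otherwise.
Then
\begin{equation}\label{e-IdealSum}
   \sum_{\ideal{\supp(g)}=I}\inner{\chi,g}=\prod_{i\in I\setminus\max(I)}h_i\prod_{i\in\max(I)}(h_i-1).
\end{equation}
This vanishes unless $I\subseteq A(\chi)$, and in that case it equals $c_{A(\chi)}(I)$.
The second identity holds because~$D(\chi)$ consists of the deleted elements and those labeled~$0$.
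\end{proof}

Conversely, a coincidence between two labeled posets can be realized inside one group.

\begin{prop}\label{P-OnePoset}
Let $A,B$ be $S$-labeled posets with $F_A=F_B$.
Then there are a poset~$\bP$, groups~$G_i$ with orders in~$S$, and characters $\chi,\chi'$ in the same block of~$\widehat{\cP_{\bP}}$ such that
$\wt_{\bbP}(\chi)-\wt_{\bbP}(\chi')=z(A)-z(B)$.
\end{prop}
\begin{proof}
Fix $q\in S$.
Let $A^*$ and~$B^*$ arise by adjoining new least elements~$a$ and~$b$ with label~$q$.
Then $F_{A^*}=1-x+qxF_A=F_{B^*}$.
Take $\bP=A^*\sqcup B^*$, and let~$|G_i|$ be the label of~$i$, or~$q$ if that label is~$0$.
Let the support of~$\chi$ consist of~$b$ and the elements of~$A$ labeled~$0$, and let that of~$\chi'$ consist of~$a$ and the elements of~$B$ labeled~$0$.
Proposition~\ref{P-Fchi} gives $F_\chi=(1-x)F_{A^*}=(1-x)F_{B^*}=F_{\chi'}$.
The dual weights are $z(A)+|B|+1$ and $z(B)+|A|+1$, and $|A|=|B|$ by comparing degrees.
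\end{proof}

\section{The Third Dual}\label{SS-Third}

In this section we prove~\eqref{e-Conj} with~$\cP_{\bP}^{(3)}$ in place of~$\widehat{\cP_{\bP}}$.
We rely on the following observation, a form of the Schur--Wielandt principle~\cite{Wi64}.

\begin{rem}\label{R-Conv}
If $f_1,\ldots,f_k\in\cL(\cP)$, then $f=f_1*\cdots*f_k$ lies in $\cL(\cP^{(2)})$.
Indeed, $f^+=f_1^+\cdots f_k^+\in\cL(\wcP)$, and hence $f^{++}\in\cL(\cP^{(2)})$.
Complex conjugation of the character sums shows that $g\sim_{\cP^{(2)}}g'$ implies $-g\sim_{\cP^{(2)}}-g'$, so the claim follows from~\eqref{e-Fourier}.
In particular, if $X_1,\ldots,X_k$ are unions of blocks of~$\cP$, then $X_1+\ldots+X_k$ is a union of blocks of~$\cP^{(2)}$, since it is the set where $\one_{X_1}*\cdots*\one_{X_k}$ is nonzero.
\end{rem}

\begin{theo}\label{T-Third}
For every poset~$\bP$ and all non-trivial finite abelian groups $G_1,\ldots,G_n$ we have
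\[
    \cP_{\bP}^{(3)}\leq\cP_{\bbP}.
\]
More precisely, let~$\Omega_m$ be the set of all~$i$ for which the ideal~$\ideal{i}$ has~$m$ elements.
Then each of the numbers $|D(\chi)\cap\Omega_m|$ is constant on the blocks of~$\cP_{\bP}^{(3)}$.
\end{theo}
\begin{proof}
Fix $m\in[n]$.
Let $V_j=\{g\in\cG\mid\wt_{\bP}(g)\leq j\}$, and let~$H$ be the subgroup of all~$g$ supported in $\Omega_1\cup\ldots\cup\Omega_{m-1}$.
The ball~$V_{m-1}$ is contained in~$H$ and contains every element of~$H$ with at most one nonzero entry.
Thus~$H$ is the sum of~$n$ copies of~$V_{m-1}$.

For $i\in\Omega_m$ put $E_i=\{g\mid\ideal{\supp(g)}=\ideal{i}\}\subseteq V_m$.
An element of~$E_i$ has exactly one nonzero entry outside $\Omega_1\cup\ldots\cup\Omega_{m-1}$, namely at~$i$.
Every element of~$V_m$ lies in~$H$ or in exactly one of the sets~$E_i$.
Hence, for $k\geq1$, the set
\[
   U_k=H+\underbrace{V_m+\ldots+V_m}_{k-1}
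\]
consists of all~$g$ that are supported in $\Omega_1\cup\ldots\cup\Omega_m$ and have at most $k-1$ nonzero entries in~$\Omega_m$.
By Remark~\ref{R-Conv}, the pointwise product
\[
   f_k=(1-\one_{U_k})\cdot(\underbrace{\one_{V_m}*\cdots*\one_{V_m}}_{k})
\]
belongs to $\cL(\cP_{\bP}^{(2)})$.

A sum $u_1+\ldots+u_k$ of elements of~$V_m$ lies outside~$U_k$ if and only if $u_j\in E_{i_j}$ for pairwise distinct $i_1,\ldots,i_k\in\Omega_m$.
Therefore~$f_k$ is the sum of $\one_{E_{i_1}}*\cdots*\one_{E_{i_k}}$ over all such tuples, and
\[
   f_k^+(\chi)=k!\sum_{J\subseteq\Omega_m,\ |J|=k}\ \prod_{i\in J}\eta_i(\chi),\quad\text{where }\eta_i(\chi)=\sum_{g\in E_i}\inner{\chi,g}.
\]
Each~$f_k^+$ is constant on the blocks of~$\cP_{\bP}^{(3)}$.
So the block of~$\chi$ determines all elementary symmetric functions of the numbers $\eta_i(\chi)$, $i\in\Omega_m$, and thus their multiset.
By~\eqref{e-IdealSum}, the integer $\eta_i(\chi)$ is positive if and only if $\ideal{i}\cap\supp(\chi)=\emptyset$, that is, $i\notin D(\chi)$.
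Consequently, the block determines $|D(\chi)\cap\Omega_m|$.
Summing over~$m$ gives $\wt_{\bbP}(\chi)$.
\end{proof}

As a by-product we obtain a short new proof of the main result of~\cite{XKH21}.

\begin{cor}[{\cite[Thm.~2.4]{XKH21}}]
If~$\cP_{\bP}$ is reflexive, then $\widehat{\cP_{\bP}}=\cP_{\bbP}$ and~$\bP$ is hierarchical.
\end{cor}
\begin{proof}
Reflexivity gives $\widehat{\cP_{\bP}}=\cP_{\bP}^{(3)}\leq\cP_{\bbP}$.
Both partitions have $n+1$ blocks, so they coincide and Theorem~\ref{T-GL} applies.
\end{proof}

\section{Attachments and a Binary Counterexample}\label{SS-Attach}

In this section we describe an enlargement of a labeled poset~$A$ that multiplies the individual terms of~$F_A$ by rational functions.
Linear relations among these functions then produce cancellations.

\begin{defi}\label{D-Attach}
An \emph{attachment} is an $S$-labeled poset~$K$ together with an ideal~$K^\circ$ in which the label~$0$ does not occur.
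We put
\[
    F_K^\circ=F_{K\setminus K^\circ}\prod_{i\in K^\circ}(h_ix),
\]
and call $\varphi_K=F_K/F_K^\circ\in\Q(x)$ the \emph{ratio} of~$K$.
To \emph{attach~$K$ below} a filter~$U$ of~$A$ means to form $A\sqcup K$ and add the relations $i<u$ for all $i\in K^\circ$ and $u\in U$.
\end{defi}

The resulting relation is transitive since~$K^\circ$ is an ideal and~$U$ a filter.
Elements labeled~$0$ remain maximal, so we obtain an $S$-labeled poset.

\begin{prop}\label{P-Attach}
Let~$A'$ arise by attaching $K_1,\ldots,K_s$ below the filters $U_1,\ldots,U_s$ of~$A$. Then
\[
    F_{A'}=\Big(\prod_{t=1}^sF_{K_t}^\circ\Big)\sum_I c_A(I)\,x^{|I|}\prod_{t:\ I\cap U_t=\emptyset}\varphi_{K_t},
\]
where~$I$ runs over the ideals of~$A$.
\end{prop}
\begin{proof}
An ideal of~$A'$ consists of an ideal~$I$ of~$A$ and ideals~$J_t$ of~$K_t$ such that $J_t\supseteq K_t^\circ$ whenever~$I$ meets~$U_t$.
For fixed~$I$ the~$J_t$ can be chosen independently, and the elements of~$I$ contribute $c_A(I)x^{|I|}$.
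If $I\cap U_t=\emptyset$, summing over~$J_t$ yields the factor~$F_{K_t}$.
Otherwise all elements of~$K_t^\circ$ are present and non-maximal, while $J_t\setminus K_t^\circ$ is an arbitrary ideal of $K_t\setminus K_t^\circ$.
This yields the factor~$F_{K_t}^\circ$.
\end{proof}

\begin{theo}\label{T-Binary}
There is a poset~$\bP$ on~$40$ points such that, for $\cG=\F_2^{40}$, some block of~$\widehat{\cP_{\bP}}$ contains characters of dual weights~$7$ and~$9$.
Thus~\eqref{e-Conj} is false.
\end{theo}
\begin{proof}
We use four attachments, with all labels equal to~$2$ unless stated otherwise.
Let $K_1$ and~$K_2$ be antichains with two elements and~$K_3$ a chain with three elements, and let $K_j^\circ=K_j$ for $j\leq3$.
Let~$K_4$ have five elements with relations $e_1<z_1$ and $e_2,e_3<z_2$, where $z_1,z_2$ are labeled~$0$, and let $K_4^\circ=\{e_1,e_2,e_3\}$.
Then
\[
   F_{K_4}=(1+x-2x^2)(1+2x+x^2-4x^3)=(1-x)^2(1+5x+10x^2+8x^3),
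\]
and the four ratios are
\[
   \varphi_1=\varphi_2=\frac{(1+x)^2}{4x^2},\quad
   \varphi_3=\frac{1+x+2x^2+4x^3}{8x^3},\quad
   \varphi_4=\frac{1+5x+10x^2+8x^3}{8x^3}.
\]
They satisfy
\begin{equation}\label{e-FourTerm}
    \varphi_1+\varphi_2+\varphi_3=\varphi_4.
\end{equation}

Start from the antichain $T=\{1,2,3,4\}$.
For each $j\in T$ attach one copy of~$K_j$ below~$\{j\}$ and two copies of~$K_j$ below $T\setminus\{j\}$.
The resulting poset~$\bP$ has $4+3(2+2+3+5)=40$ elements.
Let~$Z$ be the set of the six copies of $z_1$ and~$z_2$, and let $\chi,\chi'$ be the characters of~$\F_2^{40}$ with supports $Z\cup\{4\}$ and $Z\cup\{1,2,3\}$.
These sets consist of maximal elements, so the dual weights are~$7$ and~$9$.

Propositions~\ref{P-Fchi} and~\ref{P-Attach} give
\[
   F_\chi=W\sum_{I\subseteq T}(-1)^{|I\cap\{4\}|}x^{|I|}f(I),\qquad
   F_{\chi'}=W\sum_{I\subseteq T}(-1)^{|I\cap\{1,2,3\}|}x^{|I|}f(I),
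\]
where $W=\prod_j(F_{K_j}^\circ)^3$ and $f(I)=\prod_{j\notin I}\varphi_j\prod_{j:\,I\subseteq\{j\}}\varphi_j^2$.
The two signs agree if~$|I|$ is even and are opposite if~$|I|$ is odd.
With $\Phi=\varphi_1\varphi_2\varphi_3\varphi_4$ we have $f(\{j\})=\Phi\varphi_j$ and $f(T\setminus\{j\})=\varphi_j$.
Hence~\eqref{e-FourTerm} yields
\[
   F_\chi-F_{\chi'}=2W(x\Phi-x^3)(\varphi_1+\varphi_2+\varphi_3-\varphi_4)=0.\qedhere
\]
\end{proof}

\begin{rem}
The hyperplane $\ker\chi\leq\F_2^{40}$ has poset weight enumerator $\frac12(F_\varepsilon+F_\chi)$.
Thus $\ker\chi$ and $\ker\chi'$ have the same enumerator, whereas their dual codes $\{\varepsilon,\chi\}$ and $\{\varepsilon,\chi'\}$ have minimum dual weights~$7$ and~$9$.
Adding isolated points gives counterexamples of every length $n\geq40$.
We do not claim that~$40$ is the smallest possible length.
\end{rem}

\section{Balanced Sets of Group Orders}\label{SS-Class}

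In this section we decide the conjecture for every prescribed set of group orders.

\begin{defi}\label{D-Balanced}
A nonempty set~$S$ of integers $\geq2$ is \emph{balanced} if every relation
\begin{equation}\label{e-Relation}
    \prod_{h\in S}h^{a_h}(h-1)^{b_h}=1
\end{equation}
with integers $a_h,b_h$, almost all zero, satisfies $\sum_{h\in S}(a_h+b_h)=0$.
\end{defi}

For finite~$S$ this can be tested by linear algebra.
Form the matrix whose columns are the vectors of prime exponents of the~$2|S|$ numbers $h$ and $h-1$.
Then~$S$ is balanced if and only if the all-one vector lies in the rational row space.

\begin{exa}\label{E-Balanced}
\begin{itemize}
\item[(a)] The set $\{q\}$ is balanced for $q\geq3$, because~$q$ and $q-1$ are coprime and larger than~$1$.
      No set containing~$2$ is balanced, because $(2-1)^1=1$.
\item[(b)] No set containing two distinct powers $q^k,q^\ell$ is balanced, because $(q^k)^\ell(q^\ell)^{-k}=1$.
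      This is the case of block structures over~$\F_q$ with two block lengths.
\item[(c)] The sets $\{3,4\}$ and $\{3,5\}$ are not balanced, because $4=5-1=(3-1)^2$.
      The set $\{4,5\}$ is balanced, because $4^{a_4+b_5}3^{b_4}5^{a_5}=1$ forces all three exponents to vanish.
\end{itemize}
\end{exa}

\begin{theo}\label{T-Class}
Let~$S$ be a nonempty set of integers $\geq2$.
\begin{itemize}
\item[(a)] If~$S$ is balanced, then $\widehat{\cP_{\bP}}\leq\cP_{\bbP}$ for every poset~$\bP$ and all groups~$G_i$ with orders in~$S$.
\item[(b)] If~$S$ is not balanced, then for every $\Delta>0$ there are a poset~$\bP$ and groups~$G_i$ with orders in~$S$ such that some block of~$\widehat{\cP_{\bP}}$ contains two characters whose dual weights differ by more than~$\Delta$.
\end{itemize}
\end{theo}

Part~(a) follows by comparing leading coefficients, as Xu, Kan, and Han did for $S=\{q\}$ in \cite[Thm.~2.2]{XKH21}.

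\begin{proof}[Proof of Theorem~\ref{T-Class}(a)]
Let $F_\chi=F_{\chi'}$, and put $A=A(\chi)$ and $B=A(\chi')$.
Then $\lambda(A)=\lambda(B)$.
The number $|\lambda(A)|$ is a product of $|A|-z(A)$ factors of the form~$h$ or $h-1$ with $h\in S$, and likewise for~$B$.
Since~$S$ is balanced, $|A|-z(A)=|B|-z(B)$.
By Proposition~\ref{P-Fchi} the dual weights agree.
\end{proof}

The substance of the theorem is part~(b).
We will start with two labeled posets whose polynomials have the same leading term and make all other terms agree by means of attachments.
Since a relation~\eqref{e-Relation} involves only finitely many~$h$, we assume from now on that~$S$ is finite.
We also fix some $q\in S$ and write $y=x^{-1}$.

For each $h\in S$ we use two attachments.
The first is a single point labeled~$h$, with $K^\circ=K$.
The second is a chain $e<z$ with labels~$h$ and~$0$ and with $K^\circ=\{e\}$; here $F_K=(1-x)(1+hx)$.
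Their ratios are
\[
    \rho_h=\frac{h-1+y}{h}\quad\text{and}\quad\kappa_h=\frac{h+y}{h}.
\]
Let $\cM\leq\Q(y)^*$ be the multiplicative group generated by all~$\rho_h$ and~$\kappa_h$, and let~$\Lambda\subseteq\Q(y)$ be the ring of all integer linear combinations of elements of~$\cM$.

\begin{prop}\label{P-Ring}
\begin{itemize}
\item[(a)] We have $y\in\Lambda$, and every $h\in S$ is a unit of~$\Lambda$.
\item[(b)] We have $\lambda(A)\Lambda+y\Lambda=\Lambda$ for every $S$-labeled poset~$A$.
\item[(c)] For all integers $t\geq s\geq q$ there are $f_1,\ldots,f_t\in\cM$ with $f_1+\ldots+f_t=s$.
\end{itemize}
\end{prop}
\begin{proof}
(a) follows from $y=h(\kappa_h-1)$ and $h^{-1}=\kappa_h-\rho_h$.

(b) Since $(h-1)+y=h\rho_h$ is a unit, $h-1$ and~$y$ are comaximal.
Up to sign, $\lambda(A)$ is a product of such numbers $h-1$ and of units~$h$.

(c) Write $\rho=\rho_q$, $\kappa=\kappa_q$, and $j=t-s$.
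From $q(\kappa-\rho)=1$ we get $q(\kappa^j-\rho^j)=\sum_{i=0}^{j-1}\rho^i\kappa^{j-1-i}$, and so
\[
   q=q\,\rho^j\kappa^{-j}+\sum_{i=0}^{j-1}\rho^i\kappa^{-1-i}.
\]
This expresses~$q$ as a sum of $q+j$ elements of~$\cM$.
Now add $s-q$ summands equal to~$1$.
\end{proof}

\begin{defi}\label{D-Layer}
A \emph{matched pair} consists of $S$-labeled posets $A,B$ with $|A|=|B|=:n\geq1$ and $\lambda(A)=\lambda(B)=:\lambda$.
Let~$\cI$ be the disjoint union of their sets of ideals.
For $I\in\cI$ put $c(I)=c_A(I)$ or $c(I)=c_B(I)$, as appropriate, and define the \emph{term} of~$I$ as
\[
   \tau(I)=\begin{cases} \phantom{-}c(I)\,y^{n-|I|},&\text{if $I$ is an ideal of $A$},\\ -c(I)\,y^{n-|I|},&\text{if $I$ is an ideal of $B$}.\end{cases}
\]
Inclusions in~$\cI$ always refer to ideals of the same poset.
\begin{itemize}
\item[(a)] A \emph{value} of a set $L\subseteq\cI$ is any sum $\sum_{I\in L}\tau(I)f(I)$ with all $f(I)\in\cM$.
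\item[(b)] A \emph{layering} is an ordered partition $L_0\,|\,L_1\,|\ldots|\,L_r$ of~$\cI$ such that $L_0=\{A,B\}$, the layer~$L_r$ consists of the two empty ideals, and~$J$ lies in an earlier layer than~$I$ whenever $J\supsetneq I$.
\item[(c)] A layering is \emph{exact} if~$0$ is a value of every layer.
      It is \emph{divisible} if each~$L_j$, $j\geq1$, has a value in $d_j\Lambda$, where
      \[
          d_j=\gcd\{c(I)\mid I\in L_0\cup\ldots\cup L_{j-1}\}.
      \]
\end{itemize}
\end{defi}

By Proposition~\ref{P-Ring}(c), a set of~$t$ ideals with a common term~$\tau$ has the value~$s\tau$ for every integer~$s$ with $q\leq s\leq t$.
In this sense we are free to lower multiplicities.

\begin{prop}\label{P-Exact}
If a matched pair $A,B$ has an exact layering, then there are $S$-labeled posets $A',B'$ with $F_{A'}=F_{B'}$ and $z(A')-z(B')=z(A)-z(B)$.
\end{prop}
\begin{proof}
Let $\varphi_1,\ldots,\varphi_s$ be the list of all~$\rho_h$ and~$\kappa_h$, and write $\varphi^e=\prod_t\varphi_t^{e_t}$ for $e\in\Z^s$.
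Choose $e(I)\in\Z^s$ such that $\sum_{I\in L_j}\tau(I)\varphi^{e(I)}=0$ for all~$j$.
The two terms in~$L_r$ are $\pm y^n$, so we may take $e(I)=0$ on~$L_r$.

We claim that there are vectors $\mu(J)\in\N_0^s$ for $J\in\cI$ and $v_0,\ldots,v_r\in\Z^s$ such that
\begin{equation}\label{e-Padding}
    \sum_{J\supseteq I}\mu(J)=e(I)+v_j\quad\text{for all $j$ and all }I\in L_j.
\end{equation}
Indeed, suppose that~$\mu$ has been defined on the layers before~$L_j$.
For $I\in L_j$ these contain all $J\supsetneq I$.
Hence~\eqref{e-Padding} defines~$\mu(I)$ once~$v_j$ is chosen, and $\mu(I)\in\N_0^s$ for all $I\in L_j$ if the entries of~$v_j$ are large enough.

For each ideal~$J$ of~$A$ and each~$t$, attach $\mu(J)_t$ copies of the attachment with ratio~$\varphi_t$ below the filter $A\setminus J$.
Call the result~$A'$, and form~$B'$ from~$B$ in the same way.
By~\eqref{e-Padding} for the empty ideals, the $t$-th attachment is used $(v_r)_t$ times on either side.
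Therefore $z(A')-z(B')=z(A)-z(B)$, and the factor in front of the sum in Proposition~\ref{P-Attach} is the same polynomial~$W$ for both posets.
Since~$I$ misses the complement of~$J$ exactly when $I\subseteq J$, we obtain
\[
   y^n(F_{A'}-F_{B'})=W\sum_{j=0}^r\varphi^{v_j}\sum_{I\in L_j}\tau(I)\varphi^{e(I)}=0.\qedhere
\]
\end{proof}

The next result replaces the equations for an exact layering by congruences.
Let~$Z_M$ be the antichain on~$[M]$ with all labels equal to~$0$.

\begin{prop}\label{P-Divisible}
If a matched pair $A,B$ has a divisible layering, then for all large~$M$ the matched pair $A\sqcup Z_M,\,B\sqcup Z_M$ has an exact layering.
\end{prop}

The proof requires some bookkeeping and is given in Appendix~\ref{S-App}.
The idea is that deleting one point of~$Z_M$ multiplies a term by~$-y$.
This provides arbitrarily many copies of $-y\tau(I)$ for the ideals~$I$ of earlier layers, and these can cancel the value of a later layer.

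It remains to produce a divisible layering from a relation~\eqref{e-Relation}.

\begin{proof}[Proof of Theorem~\ref{T-Class}(b)]
By Propositions~\ref{P-Divisible}, \ref{P-Exact}, and~\ref{P-OnePoset}, it suffices to find a matched pair with $|z(A)-z(B)|>\Delta$ that has a divisible layering.

Take a relation~\eqref{e-Relation} with $\delta=\sum_{h\in S}(a_h+b_h)\neq0$.
Put
\[
   S_0=S\cup\{0\},\qquad b_0=-\delta,\qquad \Pi=\prod_{h\in S}(h-1),
\]
and let $N>\Delta$ be an even multiple of~$\Pi!$.
Choose integers $\alpha_h,\alpha'_h\geq0$ for $h\in S$ and $\beta_h,\beta'_h\geq q\Pi$ for $h\in S_0$ such that
\begin{equation}\label{e-alphabeta}
    \alpha_h-\alpha'_h=Na_h,\qquad\beta_h-\beta'_h=Nb_h.
\end{equation}
Let~$A$ consist of a chain that has~$\alpha_h$ elements labeled~$h$ for each $h\in S$, placed entirely below an antichain that has~$\beta_h$ elements labeled~$h$ for each $h\in S_0$.
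Define~$B$ in the same way from $\alpha'_h,\beta'_h$.
Then $|A|-|B|=N(\delta+b_0)=0$.
Moreover, $\lambda(A)=\lambda(B)$ by~\eqref{e-Relation} and because~$N$ is even.
Thus $A,B$ is a matched pair, and $z(A)-z(B)=-N\delta$.

An ideal~$I$ of~$A$ that meets the antichain has a \emph{type} $(i_h)_{h\in S_0}$, where~$i_h$ counts its elements in the antichain with label~$h$.
We have
\begin{equation}\label{e-cType}
   c(I)=\gamma\prod_{h\in S_0}(h-1)^{i_h},\quad\text{where }\gamma=\prod_{h\in S}h^{\alpha_h}\text{ is a unit of }\Lambda.
\end{equation}
The \emph{support} of the type is $\{h\mid i_h>0\}$.
Call the type \emph{mixed} if $0<i_h<\beta_h$ for some~$h$.
For every nonempty $\Sigma\subseteq S_0$ exactly one ideal~$I_\Sigma$ has a type with support~$\Sigma$ that is not mixed, and it contains all other ideals with this support.
The same applies to~$B$, where we write~$I'_\Sigma$.

We list the layers as follows.
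Run through the nonempty sets $\Sigma\subseteq S_0$ in order of decreasing cardinality.
For each~$\Sigma$ take first the layer $\{I_\Sigma,I'_\Sigma\}$.
Then take one layer for each mixed type of~$A$ or of~$B$ with support~$\Sigma$, consisting of all ideals of that poset with that type, in order of decreasing $\sum_hi_h$.
After the last~$\Sigma$, take the nonempty ideals contained in the two chains, one at a time and by decreasing size, and finally the two empty ideals.
This is a layering.
To see that it is divisible, fix $j\geq1$ and write $d=d_j$.

\smallskip\noindent
1) Let~$L_j$ belong to a mixed type, say of~$A$, with $0<i_h<\beta_h$, and let $I\in L_j$.
Raising~$i_h$ by one gives a type in an earlier layer.
Hence~$d$ divides $(h-1)c(I)$ and thus $\Pi c(I)$.
The layer has at least $\beta_h\geq q\Pi$ members, all with the same term.
So it has the value $q\Pi\tau(I)\in d\Lambda$.

\smallskip\noindent
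2) Let~$L_j$ consist of ideals contained in the chains.
The type with $i_0=1$ and all other entries zero has occurred earlier, and its coefficient in~$A$ is~$-\gamma$.
Hence $d\Lambda=\Lambda$, and every value will do.

\smallskip\noindent
3) Let $L_j=\{I_\Sigma,I'_\Sigma\}$, where $\Sigma\neq S_0$.
Let~$d^*$ be the largest divisor of~$d$ that is coprime to all $h\in S$, so that $d\Lambda=d^*\Lambda$.
The type $(1,\ldots,1)$ has occurred earlier, and so~$d^*$ divides~$\Pi$ by~\eqref{e-cType}.
Write $d^*=d'd''$, where~$d'$ collects the powers of those primes that divide $h-1$ for some $h\in\Sigma$.
Since $\beta_h,\beta'_h\geq\Pi$, the number~$d'$ divides both $c(I_\Sigma)$ and $c(I'_\Sigma)$.
Thus every value of~$L_j$ lies in~$d'\Lambda$.
As $d'$ and~$d''$ are coprime, it suffices to find a value in~$d''\Lambda$, and we may assume $d''>1$.

Pick $k\in S_0\setminus\Sigma$.
The ideal $I_{\Sigma\cup\{k\}}$ has occurred earlier.
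By~\eqref{e-cType}, every prime~$p$ dividing~$d''$ therefore divides $k-1$; in particular, $k\in S$.
If~$p^e$ divides~$d''$, then $p^e\leq\Pi$, and hence~$N$ is a multiple both of~$p^e$ and of $p^{e-1}(p-1)$.
The first property gives $(y+k-1)^N\equiv y^N$ modulo~$p^e$.
The second gives $a^N\equiv1$ modulo~$p^e$ for all integers~$a$ prime to~$p$.
All numbers $h\in S$ and all $h-1$ with $h\in\Sigma$ are prime to~$d''$.
Together with~\eqref{e-alphabeta} and~\eqref{e-cType} this shows
\[
    \rho_k^N\equiv y^N\quad\text{and}\quad c(I_\Sigma)\equiv c(I'_\Sigma)\pmod{d''\Lambda}.
\]
Finally, $|I_\Sigma|-|I'_\Sigma|=Nt$ for some integer~$t$, and by symmetry we may assume $t\geq0$.
Then
\[
   \tau(I_\Sigma)\rho_k^{Nt}+\tau(I'_\Sigma)=y^{n-|I_\Sigma|}\big(c(I_\Sigma)\rho_k^{Nt}-c(I'_\Sigma)y^{Nt}\big)
\]
is a value of~$L_j$ in $d''\Lambda$, as required.
\end{proof}

With Example~\ref{E-Balanced}(a) and~(b) we obtain the answer for vector spaces.

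\begin{cor}
Let~$\F_q$ be a finite field and~$\mathcal K$ a nonempty set of positive integers.
The refinement~\eqref{e-Conj} holds for all posets and all spaces $\F_q^{k_1}\times\ldots\times\F_q^{k_n}$ with $k_i\in\mathcal K$ if and only if $\mathcal K=\{k\}$ for some~$k$ with $q^k\geq3$.
\end{cor}

\appendix
\section{Proof of Proposition~\ref{P-Divisible}}\label{S-App}

Let $L_0\,|\ldots|\,L_r$ be a divisible layering for $A,B$, with notation as in Definition~\ref{D-Layer}.
For $I\in\cI$ and $R\subseteq[M]$, let the pair $(I,R)$ stand for the ideal $I\cup([M]\setminus R)$ of $A\sqcup Z_M$ or $B\sqcup Z_M$.
Up to the common sign $(-1)^M$, which we omit, its term is
\[
    \tau(I)(-y)^{|R|}.
\]
The pair $(J,R')$ contains $(I,R)$ if and only if $J\supseteq I$ and $R'\subseteq R$.

We build the new layers one after another.
A pair is \emph{used} if it has been placed in a layer.
It is \emph{ready} if it is unused and all pairs properly containing it are used.
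Any nonempty set of ready pairs with value~$0$ may serve as the next layer, and a ready pair stays ready until it is used.
The first layer is $\{(A,\emptyset),(B,\emptyset)\}$.

Steps~1--3 below involve only pairs with $|R|\leq1$, and only a finite number of them that does not depend on~$M$.
For large~$M$ there are therefore always enough \emph{fresh} elements $z\in[M]$, that is, elements that have not yet appeared in the construction.

\medskip\noindent
\emph{Step 1. A set of ready pairs with a value in $\lambda y\Lambda$ can be completed to a layer with value~$0$ by adding pairs $(A,\{z\})$ and $(B,\{z\})$ with fresh~$z$.}

These pairs are ready and have the terms $-\lambda y$ and~$\lambda y$.
Every element of~$\Lambda$ is a finite sum of elements $\pm f$ with $f\in\cM$, and the claim follows.

\medskip\noindent
\emph{Step 2. Suppose that $(I,\emptyset)$ is used, and let $k\geq1$.
By adding layers that consist of pairs $(J,\{z\})$ with fresh~$z$, we can make at least~$k$ new pairs $(I,\{z\})$ ready.}

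Take a set~$Y$ of $k|\lambda|$ fresh elements, and run through the ideals $J\supsetneq I$ by decreasing size.
When~$J$ is reached, the pairs $(J,\{z\})$, $z\in Y$, are ready.
Indeed, the pairs $(J',\emptyset)$ with $J'\supseteq J$ were used before $(I,\emptyset)$, and the pairs $(J',\{z\})$ with $J'\supsetneq J$ have just been used.
The terms of the pairs $(J,\{z\})$ add up to $-k|\lambda|y\tau(J)\in\lambda y\Lambda$, so Step~1 places these pairs in a layer.
At the end all $(I,\{z\})$, $z\in Y$, are ready.

\medskip\noindent
\emph{Step 3. All pairs $(I,\emptyset)$ can be placed in layers with value~$0$.}

Suppose that this has been done for all~$I$ in $\cI_j=L_0\cup\ldots\cup L_{j-1}$, where $1\leq j\leq r$.
Then the pairs $(I,\emptyset)$, $I\in L_j$, are ready.
Let $v\in d_j\Lambda$ be a value of~$L_j$.
All ideals in~$L_j$ have fewer than~$n$ elements, so $v\in y\Lambda$ as well.
Since~$d_j$ divides~$\lambda$, Proposition~\ref{P-Ring}(b) shows that~$d_j$ and~$y$ are comaximal.
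Hence $v\in d_jy\Lambda$.

The ring ideal $\sum_{I\in\cI_j}\tau(I)\Lambda$ contains $\tau(A)=\lambda$, and~$y$ is invertible modulo~$\lambda$.
It therefore contains all~$c(I)$, $I\in\cI_j$, and thus~$d_j$.
So $v=y\sum_{I\in\cI_j}\tau(I)u_I$ for some $u_I\in\Lambda$.
Write each~$u_I$ as an integer combination of elements of~$\cM$, and add multiples of~$|\lambda|$ to the coefficients to make them positive.
We obtain elements~$u'_I$, each a sum of some number~$k_I$ of elements of~$\cM$, such that
\begin{equation}\label{e-Remainder}
   v-y\sum_{I\in\cI_j}\tau(I)u'_I\in\lambda y\Lambda.
\end{equation}
For each $I\in\cI_j$ use Step~2 to obtain~$k_I$ ready pairs $(I,\{z\})$.
Each of them has the term $-y\tau(I)$.
Together with the pairs $(I,\emptyset)$, $I\in L_j$, they form a set of ready pairs with the value~\eqref{e-Remainder}.
Step~1 completes this set to a layer, and the claim follows by induction on~$j$.

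\medskip\noindent
\emph{Step 4. The remaining pairs can be placed in layers with value~$0$.}

Let~$M_0$ be the number of pairs used so far, put $\Gamma=\sum_{I\in\cI}|c(I)|\geq|\lambda|$, and assume
\[
    M>n\quad\text{and}\quad M-M_0\geq q(1+\Gamma).
\]
All unused pairs have $R\neq\emptyset$.
For $\ell=1,\ldots,n+M$, in this order, let the next layer consist of all unused pairs with $n-|I|+|R|=\ell$.
These pairs are ready when their turn comes.
For $\ell=n+M$ we get the two empty ideals, whose terms cancel.

Let $\ell<n+M$, and call the set of all pairs in the layer with a given first entry~$I$ a \emph{packet}.
Its members have a common term $\pm c(I)y^\ell$.
A nonempty packet either consists of the single pair $(I,[M])$, or has $1\leq|R|\leq M-1$ and at least $M-M_0$ members.
In the second case Proposition~\ref{P-Ring}(c) allows us to count its term with any multiplicity between~$q$ and $q(1+\Gamma)$.

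If $\ell<M$, the case $R=[M]$ does not occur.
The packets of~$A$ and~$B$ are nonempty and have the opposite terms $\pm\lambda y^\ell$.
Count every other nonempty packet with multiplicity~$q|\lambda|$.
Their total is $t\lambda y^\ell$ for an integer~$t$ with $|t|\leq q\Gamma$.
It is cancelled by counting the packets of~$A$ and~$B$ with multiplicities~$q$ and $q+|t|$, in the appropriate order.

If $\ell\geq M$, then $1\leq\ell-n\leq M-1$.
Hence the packets of the two empty ideals have at least $M-M_0$ members, and they have the opposite terms~$\pm y^\ell$.
Count every other nonempty packet with multiplicity~$q$, or with multiplicity~$1$ if it is a single pair.
Their total is~$ty^\ell$ for an integer~$t$ with $|t|\leq q\Gamma$, and it is cancelled in the same way.

Thus~$0$ is a value of every layer, and the layering is exact.\hfill$\Box$

\end{document}
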